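\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Def}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{On mobile sampling by restriction to lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rashkovskii, Ulanovskii and Zlotnikov determined when the dilations of a convex planar curve form a sampling set for the Bernstein space with convex spectrum. We give a short proof of their theorem, and of their companion theorems on parallel lines and translated circles. The proofs count zeros of functions of one variable and work in every dimension. In particular, they give the multi-dimensional theorem on dilations that these authors conjectured.
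\end{abstract}

\section{Sampling on Curves}

In {\it classical sampling}, a band-limited function is recovered from its values on a discrete set. In {\it mobile sampling}, the values are collected by moving sensors, so they are known on a union $P$ of curves. The problem is to decide, from the geometry of $P$ and of the spectrum $\Omega$, whether the recovery is stable. The following cases have been studied:

(i) Parallel lines, see \cite{UV,GRUV}.

(ii) Spirals and concentric circles, see \cite{BW,JNR}.

(iii) General hypersurfaces, for which sufficient conditions in terms of surface density are given in \cite{JM,JMV}.

For the uniform norm and an arbitrary convex spectrum in $\R^2$, Rashkovskii, Ulanovskii and Zlotnikov \cite{RUZ} found necessary and sufficient conditions for three families: parallel lines, dilations of a convex curve, and translations of a circle. The theorem on dilations is the central one, and its proof relies on the theorem on lines. In this note we give short and mutually independent proofs of all three, including the case of critical density.

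Sections 2--4 contain the standard background. The theorems are stated in Section 5, where we also compare the proofs with earlier work. They are proved in Sections 6--9. Section 10 comments on dimensions $d\geq3$.

\section{Bernstein Spaces}

The Fourier transform is $\hat f(\xi)=\int e^{-2\pi i\ip{\xi}{x}}f(x)\,dx$.

\begin{Def}
For a compact set $\Omega\subset\R^d$, let $\B_\Omega$ be the space of bounded continuous functions on $\R^d$ whose distributional Fourier transform is supported in $\Omega$.
\end{Def}

We use the following textbook facts, see \cite{Boas,OU} and \cite[Section 7.3]{H}.

\begin{itemize}
\item[(B1)] Each $f\in\B_\Omega$ extends to an entire function. With $\sigma:=2\pi\max_{\xi\in\Omega}|\xi|$, we have the growth estimate and Bernstein's inequality:
$$
|f(x+iy)|\leq\|f\|_\infty e^{\sigma|y|},\qquad |f(x)-f(y)|\leq\sigma\|f\|_\infty|x-y|,\qquad x,y\in\R^d.
$$
\item[(B2)] A bounded sequence in $\B_\Omega$ has a subsequence that converges locally uniformly to an element of $\B_\Omega$.
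\item[(B3)] If $f\in\B_\Omega$ and $g\in\B_{\Omega'}$, then $fg\in\B_{\Omega+\Omega'}$. If $A:\R^m\to\R^d$ is linear and $x\in\R^d$, then $y\mapsto f(x+Ay)$ belongs to $\B_{A^*\Omega}$.
\end{itemize}

\section{Notations}

From now on $d\geq2$, and $\Omega\subset\R^d$ is a compact convex set of positive measure. We write $B_r(x)$ for the closed ball with center $x$ and radius $r$, and $|I|$ for the length of an interval $I$. The letters $c,C$ stand for positive constants.

For $u\in\R^d$, put $I(u):=\{\ip{\xi}{u}:\xi\in\Omega\}$. This is an interval, and
$$
|I(u)|=\max_{\xi\in\Omega-\Omega}\ip{\xi}{u}.
$$
By (B3), if $f\in\B_\Omega$, then every restriction $t\mapsto f(x+tu)$ lies in $\B_{I(u)}$.

Let $\varphi$ be the inverse Fourier transform of a fixed smooth probability density supported in $\Omega$. Then
\begin{equation}\label{phi}
\varphi\in\B_\Omega,\qquad \varphi(0)=1,\qquad |\varphi(x)|\leq\min\{1,C/|x|\}.
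\end{equation}

\section{Sampling Sets}

\begin{Def}
A set $P$ is a sampling set (SS) for $\B_\Omega$ if, for some $C$, every $f\in\B_\Omega$ satisfies $\|f\|_\infty\leq C\sup_P|f|$.
\end{Def}

Translating $\Omega$ multiplies the functions by a unimodular exponential. It therefore changes neither the sampling sets nor $\Omega-\Omega$. If $P$ is not an SS, then there are $f_n\in\B_\Omega$ and $x_n\in\R^d$ with
\begin{equation}\label{bad}
\|f_n\|_\infty=1,\qquad |f_n(x_n)|>1/2,\qquad \sup_P|f_n|\to0.
\end{equation}

\begin{Def}
A set $\La$ is uniformly discrete (u.d.) if the distances between its distinct points are bounded away from zero. Its lower uniform density is
$$
D^-(\La):=\lim_{r\to\infty}\,\inf_x\frac{\#(\La\cap B_r(x))}{\mathrm{vol}\,B_r(x)}.
$$
\end{Def}

The only sampling theorem we quote is the classical one on the real line.

\begin{theorem}[Beurling \cite{Beu}]\label{tB}
Let $I$ be a compact interval of positive length. The sampling sets for $\B_I$ are exactly those subsets of $\R$ that have a u.d.\ subset $\La$ with $D^-(\La)>|I|$.
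\end{theorem}

\section{Results}

For $d=2$, the next three statements are Theorems 2, 3 and 4 of \cite{RUZ}.

\subsection{Parallel Hyperplanes}

\begin{theorem}\label{t1}
Let $v$ be a unit vector and $H\subset\R$ a u.d.\ set. Then $P=\{x:\ip{x}{v}\in H\}$ is an SS for $\B_\Omega$ if and only if $D^-(H)v\notin\Omega-\Omega$.
\end{theorem}

\subsection{Dilations of a Convex Surface}

Let $D\subset\R^d$ be a compact convex set with $0$ in its interior. Its polar
$$
D^o:=\{\xi:\ip{x}{\xi}\leq1\mbox{ for all }x\in D\}
$$
has the same properties. Let $\Ext(D^o)\subset\partial D^o$ be the {\it closure} of the set of extreme points of $D^o$. For $d=2$ the closure adds nothing, because the non-extreme boundary points form a relatively open subset of $\partial D^o$. For a u.d.\ set $Q\subset(0,\infty)$, put $d^-(Q):=D^-(Q\cup(-Q))$.

\begin{theorem}\label{t2}
The union $P=\bigcup_{q\in Q}q\,\partial D$ is an SS for $\B_\Omega$ if and only if
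\begin{equation}\label{cond}
d^-(Q)v\notin\Omega-\Omega\quad\mbox{for all }v\in\Ext(D^o).
\end{equation}
\end{theorem}

\subsection{Translations of a Sphere}

\begin{theorem}\label{t3}
Let $T=\{x:|x|=r\}$, $r>0$, and let $V\subset\R^d$ be a u.d.\ set. Then $P=V+T$ is an SS for $\B_\Omega$ if and only if $D^-(V)>0$.
\end{theorem}

\subsection{Remarks}

In \cite{RUZ}, Theorem \ref{t1} is obtained from the theorems of Seip and Pavlov on exponential Riesz bases and the multi-dimensional Titchmarsh convolution theorem. Theorem \ref{t2} is reduced to it by moving the points $x_n$ in (\ref{bad}) to infinity, finding the limits of $P-x_n$ by means of one-sided tangents, and examining the faces of $D^o$ case by case. Theorem \ref{t3} is deduced from area estimates for analytic curves in $\mathbb C^2$.

We need none of these steps. For sufficiency in Theorem \ref{t2}, the limiting shape of $P$ plays no role. A single inequality, (\ref{ray}) below, produces a {\it half-line} from $x_n$ that crosses $P$ at more than the critical rate, wherever $x_n$ is located. For necessity, we apply Theorem \ref{tB} to $Q$ with a half-line adjoined. This forces the resulting function to be large only far from the origin, where $P$ has almost flat pieces.

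Several ingredients are borrowed. Taking limits of translates is Beurling's method \cite{Beu}. Restriction to lines was used for sampling by Olevskii and Ulanovskii \cite{OU1} and, together with Jensen's formula, by Jaye and Mitkovski \cite{JM}, who point to earlier work of Ronkin. The idea of getting necessary conditions from distant, almost flat parts of a curve appears in \cite{JNR} and \cite{RUZ}. The origins of the lemmas in Section 7 are indicated there.

\section{Proof of Theorem \ref{t1}}

We begin by restating the geometric condition.

\begin{lemma}\label{sep}
Let $\rho\geq0$ and $v\neq0$.

{\rm(a)} If $\rho v\notin\Omega-\Omega$, then there is $u$ with $\ip{u}{v}=1$ and $|I(u)|<\rho$.

{\rm(b)} If $\rho v\in\Omega-\Omega$, then a translate of $\Omega$ contains a segment $[0,a]v$ with $a>0$ and $a\geq\rho$.
\end{lemma}

\begin{proof}
(a) Separate $\rho v$ from the compact convex set $\Omega-\Omega$. This gives $u$ with $\rho\ip{u}{v}>|I(u)|\geq0$. Now rescale $u$.

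(b) If $\rho>0$, take $a=\rho$ and use the convexity of $\Omega$. If $\rho=0$, any small $a$ works, since $\Omega$ has interior points.
\end{proof}

Put $\rho:=D^-(H)$.

(i) Suppose that $\rho v\notin\Omega-\Omega$, and take $u$ from Lemma \ref{sep}(a). By Theorem \ref{tB}, $H$ is an SS for $\B_{I(u)}$, with some constant $C$. Every point of $\R^d$ can be written as $x+tu$ with $x\perp v$, and then $x+Hu\subset P$. Hence, for all $f\in\B_\Omega$,
$$
|f(x+tu)|\leq C\sup_{h\in H}|f(x+hu)|\leq C\sup_P|f|.
$$

(ii) Suppose that $\rho v\in\Omega-\Omega$. We may assume that $[0,a]v\subset\Omega$, with $a$ as in Lemma \ref{sep}(b). By Theorem \ref{tB}, there are functions $g\in\B_{[0,a]}$ of norm one that are arbitrarily small on $H$. The functions $g(\ip{x}{v})$ lie in $\B_\Omega$, have norm one and are equally small on $P$. \qed

\section{Auxiliary Results for Theorem \ref{t2}}

Let $p$ be the Minkowski functional of $D$. It is Lipschitz and positively homogeneous, and
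\begin{equation}\label{p}
p(x)=\max_{\xi\in D^o}\ip{x}{\xi},\qquad P=\{x:p(x)\in Q\}.
\end{equation}

Sufficiency requires only the following classical fact of Carlson type.

\begin{lemma}\label{half}
Let $I$ be a compact interval and $b>|I|$. If $g\in\B_I$ vanishes at distinct points $\lambda_k\in[0,k/b+C]$, $k\in\N$, then $g(0)=0$.
\end{lemma}

Necessity requires two more lemmas. The first says that $p$ is almost affine, with gradient $v$, on suitable large balls. It rests on the standard fact that an extreme point lies in arbitrarily small slices (Choquet's lemma).

\begin{lemma}\label{flat}
Let $v\in\Ext(D^o)$ and $R,\eps>0$. There are $w\in\R^d$ and $t_0>0$ such that
$$
|p(tw+y)-t-\ip{y}{v}|\leq\eps,\qquad t\geq t_0,\ |y|\leq R.
$$
\end{lemma}

The second localizes a function without enlarging its spectrum. This is what handles the critical density.

\begin{lemma}\label{loc}
For every $\eps>0$ there is $R>0$ with the following property. For each $f\in\B_\Omega$ with $\|f\|_\infty\leq1$, there is $F\in\B_\Omega$ such that
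$$
F(0)=f(0),\qquad |F|\leq|f|+\eps\ \mbox{ on }\R^d,\qquad |F|\leq\eps\ \mbox{ outside }B_R(0).
$$
\end{lemma}

Lemma \ref{loc} is an explicit substitute for Beurling's theorem on weak limits of sampling sets \cite{Beu}. Its proof averages a classical damping device (see, e.g., \cite{OU1}) over dyadic scales. A related fact is the logarithmic growth of sampling constants near the critical density \cite{OU2}.

\subsection{Proof of Lemma \ref{half}}

Suppose that $g(0)\neq0$. We may assume that $\|g\|_\infty=1$ and that $I$ is centered at $0$, so that $\log|g(x+iy)|\leq\pi|I||y|$. Let $r_je^{i\theta_j}$ be the zeros of $g$ in the right half-plane. Carleman's formula \cite[Section 1.2]{Boas} states that, as $R\to\infty$,
\begin{align*}
\sum_{r_j<R}\Big(\frac1{r_j}-\frac{r_j}{R^2}\Big)\cos\theta_j
&=\frac1{2\pi}\int_1^R\Big(\frac1{y^2}-\frac1{R^2}\Big)\log|g(iy)g(-iy)|\,dy\\
&\quad+\frac1{\pi R}\int_{-\pi/2}^{\pi/2}\log|g(Re^{i\theta})|\cos\theta\,d\theta+O(1).
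\end{align*}
The right side is at most $|I|\log R+O(1)$. The terms on the left are non-negative, and the zeros $\lambda_k$ contribute at least
$$
\sum_{k:\ k/b+C<R}\Big(\frac1{k/b+C}-\frac1R\Big)=b\log R+O(1).
$$
This contradicts $b>|I|$. \qed

\subsection{Proof of Lemma \ref{flat}}

Put $\delta:=\min\{\eps/R,|v|\}$ and $K:=\{\xi\in D^o:|\xi-v|\geq\delta\}$. The set $K$ is compact and contains $0$. Choose an extreme point $v'$ of $D^o$ with $|v'-v|<\delta$. Being extreme, $v'$ lies outside the convex hull of $K$, which is compact. Hence there are $w\neq0$ and $\gamma>0$ such that $\ip{w}{v'-\xi}\geq\gamma$ for all $\xi\in K$. After rescaling, $p(w)=1$.

Take $t_0>R\,\mathrm{diam}(D^o)/\gamma$. If $t\geq t_0$ and $|y|\leq R$, then $\ip{tw+y}{v'-\xi}>0$ for all $\xi\in K$. Thus $K$ can be omitted from the maximum in (\ref{p}):
$$
p(tw+y)=\max_{\xi\in D^o\setminus K}\big(\ip{tw}{\xi}+\ip{y}{\xi}\big).
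$$
For $y=0$ this gives $\max_{\xi\in D^o\setminus K}\ip{tw}{\xi}=t$. Since $|\ip{y}{\xi}-\ip{y}{v}|\leq R\delta\leq\eps$ for $\xi\in D^o\setminus K$, the lemma follows. \qed

\subsection{Proof of Lemma \ref{loc}}

With $\varphi$ from (\ref{phi}), put
$$
f_j(x):=f\big((1-2^{-j})x\big)\,\varphi(2^{-j}x),\qquad F:=\frac1N\sum_{j=1}^Nf_j.
$$
The spectrum of $f_j$ lies in $(1-2^{-j})\Omega+2^{-j}\Omega=\Omega$. So $F\in\B_\Omega$, and $F(0)=f(0)$.

Let $x\neq0$ and $s_j:=2^{-j}|x|$. Bernstein's inequality and (\ref{phi}) give
\begin{equation}\label{two}
|f_j(x)|\leq|f(x)|+Cs_j,\qquad |f_j(x)|\leq C/s_j,
\end{equation}
where $C$ does not depend on $f$. Summing two geometric progressions, we get $\sum_j\min\{s_j,1/s_j\}\leq4$. Hence $|F|\leq|f|+4C/N$. Take $N\geq4C/\eps$ and $R:=2^NC/\eps$. For $|x|>R$, the second bound in (\ref{two}) gives $|F(x)|\leq\eps$. \qed

\section{Proof of Theorem \ref{t2}}

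Put $\rho:=d^-(Q)$.

\subsection{Sufficiency}

Suppose that (\ref{cond}) holds but $P$ is not an SS. Take $f_n$ and $x_n$ as in (\ref{bad}). The maximum in (\ref{p}) is attained at an extreme point, so $p(x_n)=\ip{x_n}{v_n}$ with $v_n\in\Ext(D^o)$. Passing to a subsequence, we have $v_n\to v\in\Ext(D^o)$.

Take $u$ from Lemma \ref{sep}(a) and lengthen it slightly, so that $\ip{u}{v}>1$ and $|I(u)|<b<\rho$ for some $b$. After discarding finitely many $n$, we have $\ip{u}{v_n}\geq1$, and therefore
\begin{equation}\label{ray}
p(x_n+tu)\geq\ip{x_n+tu}{v_n}\geq p(x_n)+t,\qquad t\geq0.
\end{equation}

Let $q_{n,1}<q_{n,2}<\dots$ be the elements of $Q$ that exceed $p(x_n)$. Since $b<d^-(Q)$, we have $q_{n,k}-p(x_n)\leq k/b+C$, with $C$ independent of $n$ and $k$. By (\ref{ray}) and the intermediate value theorem, there are numbers $\lambda_{n,k}$ such that
$$
p(x_n+\lambda_{n,k}u)=q_{n,k},\qquad 0\leq\lambda_{n,k}\leq k/b+C.
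$$
In particular, $x_n+\lambda_{n,k}u\in P$. Since $p$ is Lipschitz and $Q$ is u.d., we have $|\lambda_{n,k}-\lambda_{n,j}|\geq c$ for all $n$ and all $k\neq j$.

By (B2) and a diagonal argument, we may assume that $f_n(x_n+tu)$ converges locally uniformly in $t$ to some $g\in\B_{I(u)}$, and that $\lambda_{n,k}\to\lambda_k$ for every $k$. The points $\lambda_k\in[0,k/b+C]$ are distinct. By (\ref{bad}), $g(\lambda_k)=0$ for all $k$, while $|g(0)|\geq1/2$. This contradicts Lemma \ref{half}. \qed

\subsection{Necessity}

Suppose that $\rho v\in\Omega-\Omega$ for some $v\in\Ext(D^o)$. By Lemma \ref{sep}(b), we may assume that $[0,a]v\subset\Omega$, where $a>0$ and $a\geq\rho$. Fix $\eps\in(0,1/2)$. Take $R$ from Lemma \ref{loc}, and then $w$ and $t_0$ from Lemma \ref{flat}.

Consider the set $S:=Q\cup(-\infty,t_0]$. Every u.d.\ set $\La\subset S$ satisfies $D^-(\La)\leq\rho$. Indeed, let $0<b<D^-(\La)$. Then every bounded interval $J\subset(t_0,\infty)$ contains at least $b|J|-C$ points of $Q$. So every bounded interval $J\subset\R$ contains at least $b|J|-2C-2bt_0$ points of $Q\cup(-Q)$, whence $b\leq\rho$.

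By Theorem \ref{tB}, $S$ is not an SS for $\B_{[0,a]}$. Choose $g\in\B_{[0,a]}$ and $t\in\R$ such that
$$
\|g\|_\infty=1,\qquad |g(t)|>1/2,\qquad |g|\leq\eps\ \mbox{ on }S.
$$
Then $t\notin S$, and so $t>t_0$. The function $f(y):=g(t+\ip{y}{v})$ belongs to $\B_\Omega$. Let $F$ be the function that Lemma \ref{loc} assigns to $f$.

Let $tw+y\in P$. If $|y|>R$, then $|F(y)|\leq\eps$. If $|y|\leq R$, then by Lemma \ref{flat} the number $t+\ip{y}{v}$ is within $\eps$ of the point $p(tw+y)\in Q$. Bernstein's inequality for $g$ then gives
$$
|F(y)|\leq|f(y)|+\eps\leq(2+2\pi a)\eps.
$$
Thus the function $F(\cdot-tw)\in\B_\Omega$ has modulus at most $(2+2\pi a)\eps$ on $P$, and modulus greater than $1/2$ at $tw$. Since $\eps$ is arbitrary, $P$ is not an SS. \qed

\section{Proof of Theorem \ref{t3}}

The condition $D^-(V)>0$ holds exactly when, for some $L$, every ball of radius $L$ meets $V$.

(i) If $D^-(V)=0$, there are points $x_n$ whose distance to $P$ tends to infinity. By (\ref{phi}), the functions $\varphi(\cdot-x_n)$ show that $P$ is not an SS.

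(ii) Suppose that $D^-(V)>0$ but $P$ is not an SS. Take $f_n$ and $x_n$ as in (\ref{bad}). For each $n$ and each $m\in\Z^d$, choose a point of $V-x_n$ in $B_L(3Lm)$. Along a subsequence, these points converge to some $c_m\in B_L(3Lm)$ for every $m$, and $f_n(x_n+\cdot)$ converges locally uniformly to some $f\in\B_\Omega$. Then $f(0)\neq0$, and $f$ vanishes on every sphere $c_m+T$.

The points $c_m$ are distinct and countable in number, so there is a unit vector $u$ for which the numbers $\alpha_m:=\ip{c_m}{u}$ are distinct. Write $c_m=\alpha_mu-\beta_me_m$, where $\beta_m\geq0$ and $e_m\perp u$ is a unit vector. The entire function
$$
\theta\mapsto f(c_m+r\cos\theta\,e_m+r\sin\theta\,u)
$$
vanishes for real $\theta$, and hence identically. If $\beta_m\geq r$, put $\theta=is$, where $s\geq0$ and $r\cosh s=\beta_m$. We find that $G(\zeta):=f(\zeta u)$ vanishes at
$$
\zeta_m:=\alpha_m+i\sqrt{\beta_m^2-r^2}.
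$$
These zeros are distinct, and $|\zeta_m|\leq|c_m|$.

For large $R$, the ball $B_R(0)$ contains at least $cR^d$ of the points $c_m$. Only $O(R)$ of them have $\beta_m<r$, since such points are $L$-separated and lie within distance $r$ of the line $\R u$. So $G$ has at least $cR^d-O(R)$ zeros in the disk $|\zeta|\leq R$. But $G(0)\neq0$ and $|G(\zeta)|\leq e^{\sigma|\zeta|}$, so Jensen's formula allows only $O(R)$ zeros there. Since $d\geq2$, this is a contradiction. \qed

\section{Remarks on Higher Dimensions}

1. For $d\geq3$, Theorems \ref{t1} and \ref{t3} are stated without proof in \cite[Section 12]{RUZ}, as are the cases of Theorem \ref{t2} in which $D$ is a ball or a polytope. An extension to general $D$ is conjectured there, and Theorem \ref{t2} provides it.

\medskip\noindent
2. For $d\geq3$, the closure in the definition of $\Ext(D^o)$ matters. Let $D^o\subset\R^3$ be the convex hull of the circle $\{\xi_1^2+\xi_2^2=1,\ \xi_3=0\}$ and the four points $(\pm1,0,\pm1)$. Its extreme points are these four points and the points of the circle other than $(\pm1,0,0)$. Take
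$$
Q=\N,\qquad \Omega=\{\xi:\xi_1^2+2\xi_2^2+\xi_3^2\leq1/4\}.
$$
Then $d^-(Q)=1$, and $\Omega-\Omega=2\Omega$ contains no extreme point of $D^o$. It does contain their limit point $(1,0,0)$, so $P$ is not an SS for $\B_\Omega$.

\end{document}
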